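\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[reqno]{amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calk}{{\mathcal K}}

\begin{document}

\title{Embeddings of Kondratiev spaces into Triebel-Lizorkin spaces via a pointwise estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp embedding $\calk^m_{a,p}(D)\hookrightarrow F^m_{\tau,2}(D)$ due to Hansen, Scharf, and Schneider \cite{HSS}. Sufficiency follows from a pointwise maximal estimate and H\"older's inequality, and necessity from the converse of H\"older's inequality. The proof works on every bounded Lipschitz domain, with any non-empty closed subset of the boundary as singular set.
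\end{abstract}

{\bf Keywords:} Kondratiev spaces, Triebel-Lizorkin spaces, maximal functions, Besov regularity.

\vspace{3mm}

{\bf AMS Subject Classification (2020):} Primary 46E35; Secondary 35B65, 42B25, 42B30.

\tableofcontents

\section{Introduction}

Solutions of elliptic boundary value problems are usually singular at the corners and edges of the domain $D\subset\R^d$, and adaptive algorithms are designed to resolve these singularities. Predicting their rate of convergence involves two scales of function spaces. Regularity theory places the solution in a Kondratiev space $\calk^m_{a,p}(D)$, a Sobolev space weighted by powers of the distance $\rho$ to the singular set. Approximation theory asks for unweighted smoothness in $L_\tau$ with small $\tau$, often $\tau<1$. This leads to the following

\medskip
\textbf{Question:} \textit{When can the weight be traded for integrability without any loss of smoothness?}
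\medskip

Results of this kind go back to Dahlke and DeVore \cite{DD}. Hansen \cite{Hansen1,Hansen2} proved embeddings for the intersection of a Kondratiev space with a Besov space. Hansen, Scharf, and Schneider \cite[Theorem 4.12]{HSS} removed the intersection. For a bounded Lipschitz domain with piecewise smooth boundary and $\delta$-dimensional singular set, and for $m>d(\frac1{\min(1,\tau)}-1)$, they showed that
\begin{equation}\label{emb}
	\calk^m_{a,p}(D)\hookrightarrow F^m_{\tau,2}(D)
\end{equation}
is equivalent to
\begin{equation}\label{cond}
	\tau<p\ \text{ and }\ m-a<(d-\delta)\Bigl(\frac1\tau-\frac1p\Bigr),
	\qquad\text{or}\qquad \tau=p\ \text{ and }\ m\le a .
\end{equation}
Their proof uses a weighted extension theorem, coverings, and diffeomorphisms to pass to the model domains $\R^d\setminus\R^\ell$. There the Kondratiev norm is localized to Whitney cubes, and the homogeneity property of the $F$-spaces gives an embedding into a refined localization space. A characterization of the latter, which Scharf obtained with wavelets, leads back to $F^m_{\tau,2}$.

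We prove the same theorem directly. The starting point is that \eqref{cond} is just the condition for the weighted H\"older inequality
\begin{equation}\label{holder}
	\|v|L_\tau(D)\|\lesssim\|\rho^{m-a}v|L_p(D)\| ,
\end{equation}
which contains no derivatives. The norm of $F^m_{\tau,2}(\R^d)$ is the $L_\tau$-norm of a maximal function $f^*$, and this links \eqref{emb} with \eqref{holder} in two steps.

\begin{itemize}
\item \textbf{Step 1:} The function $f^*$ dominates the derivatives of $f$ wherever $f$ is smooth. Testing \eqref{emb} with rapidly oscillating functions therefore gives \eqref{holder}.
\item \textbf{Step 2:} Let $U$ be an extension of $u\in\calk^m_{a,p}(D)$, let $g=\sum_{|\alpha|\le m}\rho^{|\alpha|-a}|\partial^\alpha U|$, and let $M$ be the Hardy-Littlewood maximal operator. For $0\le a\le m$ we have
\[
	U^*\lesssim\rho^{a-m}Mg ,
\]
so that H\"older's inequality gives \eqref{emb}. The other values of $a$ reduce to $a=0$ or $a=m$.
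\end{itemize}

No refined localization spaces, wavelets, rescaling, or model domains are needed. We quote only the unweighted textbook facts in Propositions \ref{prop-hardy} and \ref{prop-stein}. In particular, the weighted extension $U$ is constructed here, in Lemma \ref{lemma-ext}. Earlier extension theorems for Kondratiev spaces treat domains of polyhedral type case by case, see \cite{Hansen1,HSSz} and the account in \cite{HS}.

The individual devices are familiar. Separating small from large scales in Step 2 is how one bounds the maximal function of an atom \cite[Chapter III]{Stein93}. Truncating maximal functions at the distance to the boundary is the basis of Hardy and Hardy-Sobolev spaces on domains \cite{Miyachi,KS}. Dyadic layers are a standard tool for Kondratiev spaces \cite{MR,DHSS}, and extensions from infinitely many pieces of a polyhedral cone are glued together in \cite{HSSz}. Our contribution is the observation that these devices suffice to prove the theorem.

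Section \ref{sect-2} fixes the notation and states the quoted facts. Section \ref{sect-3} contains the extension and the pointwise estimate, and Section \ref{sect-4} the proof of the main result, Theorem \ref{thm-main}.

\section{Function spaces}\label{sect-2}

Throughout, $D\subset\R^d$ is a bounded Lipschitz domain, and
\[
	m\in\N,\qquad a\in\R,\qquad 1<p<\infty,\qquad 0<\tau<\infty .
\]
Functions are complex-valued, and embeddings are continuous. The constants in $\lesssim$ and $\sim$ may depend on these parameters, on $D$, and on the set $S$ introduced below.

\subsection{Triebel-Lizorkin spaces}

Given a smooth dyadic resolution of unity $(\varphi_j)_{j\ge0}$, the space $F^m_{\tau,2}(\R^d)$ consists of all $f\in\mathcal S'(\R^d)$ with
\[
	\|f|F^m_{\tau,2}(\R^d)\|
	=\Bigl\|\Bigl(\sum_{j\ge0}\bigl|2^{jm}\mathcal F^{-1}(\varphi_j\mathcal Ff)\bigr|^2\Bigr)^{1/2}\Big|L_\tau(\R^d)\Bigr\|<\infty .
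\]
The space $F^m_{\tau,2}(D)$ consists of the restrictions to $D$, and its quasi-norm is the infimum over all extensions.

Fix $\phi\in C_0^\infty(\R^d)$ with support in the unit ball and $\int\phi=1$. Put $\phi_t=t^{-d}\phi(\cdot/t)$ and
\[
	f^*(x)=\max_{|\alpha|\le m}\ \sup_{0<t<1}|\partial^\alpha(\phi_t*f)(x)| .
\]
We need only one property of the $F$-spaces.

\begin{prop}\label{prop-hardy}
A distribution $f\in\mathcal S'(\R^d)$ belongs to $F^m_{\tau,2}(\R^d)$ if, and only if, $f^*\in L_\tau(\R^d)$. Moreover, $\|f|F^m_{\tau,2}(\R^d)\|\sim\|f^*|L_\tau(\R^d)\|$.
\end{prop}

This is the classical identity $F^m_{\tau,2}=W^m_\tau$, $\tau>1$, in the form which holds for all $\tau>0$. Indeed, $F^m_{\tau,2}$ consists of the distributions whose derivatives up to order $m$ lie in $F^0_{\tau,2}$ \cite[Section 2.3.8]{Tr83}. The latter is the local Hardy space $h_\tau$ \cite[Section 2.5.8]{Tr83}, which is quasi-normed by $\|\sup_{0<t<1}|\phi_t*f|\,|L_\tau(\R^d)\|$ \cite{Goldberg}.

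\subsection{Kondratiev spaces}

Let $S\subset\partial D$ be non-empty and closed. Then $S$ is a compact null set, and
\[
	\rho(x)=\min\bigl(1,\dist(x,S)\bigr),\qquad x\in\R^d,
\]
satisfies $|\rho(x)-\rho(y)|\le|x-y|$. For open $\Omega\subset\R^d\setminus S$, the space $\calk^m_{a,p}(\Omega)$ consists of the functions with weak derivatives up to order $m$ in $\Omega$ and
\[
	\|u|\calk^m_{a,p}(\Omega)\|^p=\sum_{|\alpha|\le m}\int_\Omega|\rho^{|\alpha|-a}\partial^\alpha u|^p\,dx<\infty .
\]
A smoothed version of $\rho$, as used in \cite{HSS}, gives an equivalent norm.

Let $N(t)$ be the largest number of points of $S$ with mutual distances at least $t$. In the setting of \cite{HSS}, $S$ is the singular set of a piecewise smooth boundary. It consists of finitely many vertices, edges, and so on, and $\delta<d$ is the largest of their dimensions. Such a set is covered by finitely many Lipschitz images of $[0,1]^\delta$ and contains a bi-Lipschitz image of this cube (a point if $\delta=0$). Hence
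\begin{equation}\label{dim}
	N(t)\sim t^{-\delta},\qquad 0<t<1 .
\end{equation}
This is all we use of piecewise smoothness, and we assume it only where stated.

The remaining facts we quote are Theorems I.1, VI.2, and VI.5 of \cite{Stein70}.

\begin{prop}\label{prop-stein}
(i) The operator $Mg(x)=\sup_{t>0}t^{-d}\int_{B(x,t)}|g|\,dy$ is bounded on $L_p(\R^d)$.

(ii) There is a function $\Delta\in C^\infty(\R^d\setminus S)$ with $\Delta\sim\dist(\cdot,S)$ and $|\partial^\alpha\Delta|\le c_\alpha\Delta^{1-|\alpha|}$ for all $\alpha\in\N_0^d$.

(iii) There is a linear extension operator $\mathfrak E$ which is bounded from $W^k_p(D)$ to $W^k_p(\R^d)$ for all $k\in\N_0$ simultaneously.
\end{prop}

\section{A relation between Kondratiev norms and maximal functions}\label{sect-3}

In this section we extend functions from $D$ and bound the maximal function of the extension.

\subsection{Extension}

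The weight is essentially constant on each dyadic layer around $S$. We can therefore apply the unweighted operator $\mathfrak E$ one layer at a time.

\begin{lemma}\label{lemma-ext}
Every $u\in\calk^m_{a,p}(D)$ has an extension $U$ which vanishes outside a ball independent of $u$ and satisfies $\|U|\calk^m_{a,p}(\R^d\setminus S)\|\lesssim\|u|\calk^m_{a,p}(D)\|$.
\end{lemma}

\begin{proof}
After multiplying $\Delta$ by a constant we have $\Delta\le1$ on $D$. Choose a real $\eta\in C_0^\infty((\frac12,2))$ with $\sum_{j\in\Z}\eta(2^jt)^2=1$ for $t>0$. For $j\ge0$ put
\[
	\psi_j=\eta(2^j\Delta),\qquad A_j=\{x\notin S:\ \tfrac12<2^j\Delta(x)<2\} .
\]
Then $\psi_j\in C_0^\infty(A_j)$, $|\partial^\alpha\psi_j|\lesssim2^{j|\alpha|}$, and $\sum_{j\ge0}\psi_j^2=1$ on $D$. The sets $A_j$ lie in a fixed ball, no point belongs to more than two of them, and $\rho\sim2^{-j}$ on $A_j$. Thus the sum
\[
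	U=\sum_{j\ge0}U_j,\qquad U_j=\psi_j\,\mathfrak E(\psi_ju),
\]
is locally finite in $\R^d\setminus S$, vanishes outside that ball, and equals $u$ on $D$.

Let $b_j=\|u|\calk^m_{a,p}(D\cap A_j)\|$. Proposition \ref{prop-stein}(iii) and the Leibniz rule give
\[
	\|\mathfrak E(\psi_ju)|W^k_p(\R^d)\|\lesssim\|\psi_ju|W^k_p(D)\|\lesssim2^{j(k-a)}b_j,\qquad 0\le k\le m .
\]
By the Leibniz rule again, $\|\partial^\alpha U_j|L_p(\R^d)\|\lesssim2^{j(|\alpha|-a)}b_j$ for $|\alpha|\le m$. As $U_j$ is supported in $A_j$, this means $\|U_j|\calk^m_{a,p}(\R^d\setminus S)\|\lesssim b_j$. The bounded overlap now yields
\[
	\|U|\calk^m_{a,p}(\R^d\setminus S)\|^p\lesssim\sum_{j\ge0}b_j^p\le2\,\|u|\calk^m_{a,p}(D)\|^p .\qedhere
\]
\end{proof}

\subsection{The pointwise estimate}

\begin{lemma}\label{lemma-pointwise}
Let $0\le a\le m$ and $U\in\calk^m_{a,p}(\R^d\setminus S)$. Put $g=\sum_{|\alpha|\le m}\rho^{|\alpha|-a}|\partial^\alpha U|$, with derivatives taken in $\R^d\setminus S$. Then $U\in L_p(\R^d)$ and
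\[
	U^*(x)\lesssim\rho(x)^{a-m}Mg(x),\qquad x\in\R^d\setminus S .
\]
\end{lemma}

\begin{proof}
The first claim follows from $|U|\le\rho^ag\le g$. Let $|\alpha|\le m$ and $0<t<1$.

If $t\le\rho(x)/2$, then the ball $B(x,t)$ stays away from $S$, and $\rho\sim\rho(x)$ on it. We let the derivatives act on $U$:
\[
	|\partial^\alpha(\phi_t*U)(x)|\lesssim t^{-d}\int_{B(x,t)}\rho^{a-|\alpha|}g\,dy\lesssim\rho(x)^{a-m}Mg(x) .
\]

If $t>\rho(x)/2$, then $\rho\le3t$ on $B(x,t)$. We let the derivatives act on $\phi_t$, and use first $a\ge0$ and then $a\le m$:
\[
	|\partial^\alpha(\phi_t*U)(x)|\lesssim t^{-d-m}\int_{B(x,t)}\rho^ag\,dy\lesssim t^{a-m}Mg(x)\lesssim\rho(x)^{a-m}Mg(x) .\qedhere
\]
\end{proof}

\section{The embedding result}\label{sect-4}

We show that \eqref{emb} is equivalent to
\begin{equation}\label{crit}
	\tau\le p\quad\text{and}\quad\rho^{a-m}\in L_r(D),\qquad\text{where}\quad\frac1r=\frac1\tau-\frac1p .
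\end{equation}
Since $\emptyset\ne S\subset\partial D$, the function $\rho^{a-m}$ is bounded on $D$ exactly when $m\le a$. This describes \eqref{crit} for $r=\infty$. The next lemma deals with finite $r$.

\begin{lemma}\label{lemma-weight}
Let $\gamma>0$.

(i) If $\rho^{-\gamma}\in L_1(D)$, then $\gamma<d$, and $\rho^{-\gamma}\in L_1(B)$ for every ball $B\supset D$.

(ii) If \eqref{dim} holds, then $\rho^{-\gamma}\in L_1(D)$ if, and only if, $\gamma<d-\delta$.
\end{lemma}

\begin{proof}
Let $G$ be $D$ or $B$, and let $0<t<1$. Take $N(t)$ points $x_i\in S$ with mutual distances at least $t$. The balls $B(x_i,2t)$ cover $\{\rho<t\}$. The balls $B(x_i,t/2)$ are disjoint subsets of $\{\rho<t\}$, and $|D\cap B(x_i,t/2)|\gtrsim t^d$ because $D$ is Lipschitz. Hence $|G\cap\{\rho<t\}|\sim t^dN(t)$. Integrating $\rho^{-\gamma}=1+\gamma\int_\rho^1t^{-\gamma-1}dt$ over $G$ gives
\[
	\int_G\rho^{-\gamma}dx\sim|G|+\int_0^1t^{d-\gamma-1}N(t)\,dt .
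\]
Both claims follow, the bound $\gamma<d$ because $N(t)\ge1$.
\end{proof}

\subsection{Necessity via oscillating functions}

\begin{prop}\label{prop-necessary}
The embedding \eqref{emb} implies \eqref{crit}.
\end{prop}

\begin{proof}
{\bf Step 1:} Let $u\in C_0^\infty(D)$, and let $f\in F^m_{\tau,2}(\R^d)$ be any extension of $u$. For $x\in D$ we have $\partial_1^m(\phi_t*f)(x)\to\partial_1^mu(x)$ as $t\to0$. Thus $|\partial_1^mu|\le f^*$ on $D$, and Proposition \ref{prop-hardy} and \eqref{emb} give
\[
	\|\partial_1^mu|L_\tau(D)\|\lesssim\|u|F^m_{\tau,2}(D)\|\lesssim\|u|\calk^m_{a,p}(D)\| .
\]
Insert $u=\lambda^{-m}e^{i\lambda x_1}v$ with $v\in C_0^\infty(D)$, and let $\lambda\to\infty$. Then $|\partial_1^mu|\to|v|$ uniformly, while all other $\partial^\alpha u$ with $|\alpha|\le m$ tend to $0$ uniformly. The weights are bounded on $\supp v$, so we obtain \eqref{holder}. By mollification and dominated convergence, \eqref{holder} extends to all bounded measurable $v$ with compact support in $D$.

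\medskip
{\bf Step 2:} Put $w=\rho^{a-m}$. For $x\in D$ and small $\varepsilon>0$, the choice $v=\chi_{B(x,\varepsilon)}$ in \eqref{holder} gives $w(x)\,\varepsilon^{d/\tau-d/p}\lesssim1$. This shows that $\tau\le p$, and that $w$ is bounded if $\tau=p$. If $\tau<p$, choose $v=w^{r/\tau}\chi_K$ with $K\subset D$ compact. Then $v^\tau=(v/w)^p=w^r\chi_K$, so \eqref{holder} becomes $\|w|L_r(K)\|\lesssim1$. Finally let $K$ exhaust $D$.
\end{proof}

\subsection{Sufficiency via H\"older's inequality}

\begin{prop}\label{prop-sufficient}
Assume \eqref{crit}. If $a<0$, assume also $m\ge d(\frac1\tau-1)$. Then \eqref{emb} holds.
\end{prop}

\begin{proof}
For $a>m$ we have $\calk^m_{a,p}(D)\hookrightarrow\calk^m_{m,p}(D)$, and \eqref{crit} holds with $m$ in place of $a$. So we may assume $a\le m$. If $a<m$, then $r<\infty$, and $\rho^{-\gamma}\in L_1(D)$ for $\gamma=(m-a)r$.

\medskip
{\bf Step 1:} Let $0\le a\le m$. Given $u\in\calk^m_{a,p}(D)$, take $U$ from Lemma \ref{lemma-ext} and $g$ from Lemma \ref{lemma-pointwise}. Then $U^*$ vanishes outside a fixed ball $B\supset D$. We have $\rho^{a-m}\in L_r(B)$, trivially if $a=m$ and by Lemma \ref{lemma-weight}(i) otherwise. Proposition \ref{prop-hardy}, Lemma \ref{lemma-pointwise}, H\"older's inequality, and Proposition \ref{prop-stein}(i) give
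\begin{align*}
	\|u|F^m_{\tau,2}(D)\|\lesssim\|U^*|L_\tau(B)\|
	&\lesssim\|\rho^{a-m}|L_r(B)\|\cdot\|Mg|L_p(\R^d)\|\\
	&\lesssim\|g|L_p(\R^d)\|\lesssim\|u|\calk^m_{a,p}(D)\| .
\end{align*}

{\bf Step 2:} Let $a<0$, and define $p_0$ by
\[
	\frac1{p_0}=\frac1p+\frac{|a|}\gamma=\frac1\tau-\frac m\gamma .
\]
Lemma \ref{lemma-weight}(i) gives $\gamma<d$, so $0<\frac1{p_0}<\frac1\tau-\frac md\le1$. Then
\[
	\calk^m_{a,p}(D)\hookrightarrow\calk^m_{0,p_0}(D)\hookrightarrow F^m_{\tau,2}(D) .
\]
The first embedding is H\"older's inequality with $\rho^a\in L_{\gamma/|a|}(D)$. The second is Step 1 with $(0,p_0)$ in place of $(a,p)$, which applies because $\rho^{-m}\in L_{\gamma/m}(D)$.
\end{proof}

We arrive at the main result. Its second assertion is \cite[Theorem 4.12]{HSS}.

\begin{thm}\label{thm-main}
Let $D\subset\R^d$ be a bounded Lipschitz domain, and let $S\subset\partial D$ be non-empty and closed. Let $m\in\N$, $a\in\R$, $1<p<\infty$, $0<\tau<\infty$, and $m>d\bigl(\frac1{\min(1,\tau)}-1\bigr)$. Then
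\[
	\calk^m_{a,p}(D)\hookrightarrow F^m_{\tau,2}(D)
\]
is equivalent to \eqref{crit}. If $\partial D$ is piecewise smooth with singular set $S$ of dimension $\delta$, or more generally if \eqref{dim} holds, then the embedding is equivalent to \eqref{cond}.
\end{thm}

\begin{proof}
The first assertion combines Propositions \ref{prop-necessary} and \ref{prop-sufficient}. For $\tau=p$, condition \eqref{crit} means $m\le a$. For $\tau<p$ and under \eqref{dim}, it means $(m-a)r<d-\delta$. This is Lemma \ref{lemma-weight}(ii) if $a<m$, and both conditions hold trivially if $a\ge m$.
\end{proof}

\begin{remark}
(i) The lower bound on $m$ entered only in Step 2 of the proof of Proposition \ref{prop-sufficient}. For $a\ge0$ the theorem therefore holds for all $0<\tau<\infty$.

(ii) In Step 1 of that proof we also have $\rho^{-m}|U|\le\rho^{a-m}g$. The same application of H\"older's inequality thus bounds
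\[
	\|U|F^m_{\tau,2}(\R^d)\|+\|\rho^{-m}U|L_\tau(\R^d)\| .
\]
For $m$ as in the theorem, Scharf's characterization (see \cite[Remark 2.3(iv)]{HSS}) then places $U$ in the refined localization space $F^{m,\mathrm{rloc}}_{\tau,2}(\R^d\setminus S)$. So the finer information on which \cite{HSS} builds can be recovered, although the proof above does not use it.
\end{remark}

\end{document}
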